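\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Hone}{H1}
\newtheorem*{Htwo}{H2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathscr{H}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Uniform third-order estimates for entropic potentials]{Third-order estimates and Hessian stability for entropic and Sinkhorn potentials, uniformly in regularization and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

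\begin{abstract}
We prove third-order estimates for entropic optimal transport that depend neither on the regularization parameter nor on the dimension. If the marginals are strongly log-concave and their log-densities have bounded Hessians, then the Hessians of the entropic potentials are Lipschitz in Hilbert--Schmidt norm, with a constant determined by these bounds alone. Sinkhorn's iterates acquire the same regularity from any initialization. We deduce that the Hessian is stable under every finite-entropy perturbation of one marginal, and that the Hessians of Sinkhorn's iterates converge exponentially fast, again with constants free of the regularization and of the dimension. For regular perturbations we find the sharp uniform modulus in Wasserstein distance, which is $d^{1/6}\W_2^{2/3}$. The proof is an argument of Evans--Krylov type for the Gibbs sampler of the entropic plan, with the Kantorovich matrix inequality in place of the Harnack inequality.
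\end{abstract}

\maketitle

\section{Introduction}

Let $\rho,\mu$ be probability measures on $\R^d$ with finite second moments and let $T>0$. Entropic optimal transport (EOT) is the problem of minimizing
\[
\int\frac{|x-y|^2}{2}\,\De\pi+T\,\Ent(\pi|\rho\otimes\mu)
\]
over the couplings $\pi$ of $\rho$ and $\mu$, where $\Ent$ is the relative entropy. Its unique solution has the form \cite{Nut21}
\begin{equation}\label{eq:plan}
\pi^\mu(\De x\De y)=\exp\Bigl(\frac{\langle x,y\rangle-f^\mu(x)-g^\mu(y)}{T}\Bigr)\rho(\De x)\mu(\De y).
\end{equation}
The convex functions $f^\mu,g^\mu$ are the \emph{entropic potentials}. Under $\pi^\mu$, the law of $y$ given $x$ has mean $\nabla f^\mu(x)$ and covariance $T\nabla^2f^\mu(x)$. Thus $\nabla f^\mu$ is the entropic counterpart of the Brenier map. EOT is mostly used with $T$ small and $d$ large, so one would like estimates that survive both limits.

\medskip

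Such estimates are known for the size of $\nabla^2f^\mu$ \cite{CP23} and for the stability of $\nabla f^\mu$ \cite{DNWP25}. Greco and Tamanini \cite{GT25} went one order higher and proved stability of the Hessian. For strongly log-concave $\rho,\mu$, and in our normalization, their bound is
\begin{equation}\label{eq:GT}
\|\nabla^2f^\nu-\nabla^2f^\mu\|_{L^1(\rho)}\lesssim (T^{-2}+d\,T^{-1})\,\W_2(\mu,\nu)+T^{-3}\,\W_2^2(\mu,\nu).
\end{equation}
(Their potentials satisfy $\varphi^\nu-\varphi^\mu=(f^\nu-f^\mu)/T$.) The constants degenerate in both limits, and they single out third-order estimates for entropic potentials as a direction to be explored. The difficulty is that $\nabla^3f^\mu$ is $T^{-2}$ times a third cumulant of a law with covariance of order $T$. Moment bounds therefore give only $T^{-1/2}$. Laplace expansions around $T=0$ see a cancellation, but they require $T$ to be small in terms of $d$, because the conditional law lives at distance $\sqrt{dT}$ from its mean.

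\medskip

We prove that the cancellation takes place at every $T$, in every dimension, and along Sinkhorn's algorithm. We work under the following assumptions.

\begin{Hone}
The marginals have densities $e^{-U_\rho}$ and $e^{-U_\mu}$, with $U_\rho,U_\mu\in C^2(\R^d)$ and $\op{\nabla^2U_\rho},\op{\nabla^2U_\mu}\le\beta$.
\end{Hone}

\begin{Htwo}
There is $\alpha>0$ such that $\nabla^2U_\rho,\nabla^2U_\mu\ge\alpha$. We set $\kappa=\beta/\alpha$.
\end{Htwo}

Nothing is assumed about third derivatives. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and $L^p(\rho)$ norms of matrices are built on the Hilbert--Schmidt norm. We write
\[
[u]_3=\sup_{x\neq x'}\frac{\HS{\nabla^2u(x)-\nabla^2u(x')}}{|x-x'|}.
\]
For $s\ge1$, the symbol $C_s$ denotes a constant which may change from line to line and is at most $\exp(c\log^2(2s))$, with $c$ numerical. In particular it never depends on $T$ or $d$. We denote by $\phi$ the Brenier potential from $\rho$ to $\mu$.

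\begin{theorem}[Third-order estimate]\label{thm:third}
Assume \textbf{H1}.
\begin{itemize}
\item[(a)] If \textbf{H2} holds and $0<T\le1/\beta$, then
\[
[f^\mu]_3+[g^\mu]_3\le C_\kappa\sqrt\beta .
\]
Moreover $\nabla^2f^\mu\to\nabla^2\phi$ locally uniformly as $T\downarrow0$.
\item[(b)] Without \textbf{H2}, let $\Lambda\ge1$. If $\Lambda^{-1}\le\nabla^2f^\mu,\nabla^2g^\mu\le\Lambda$ and $0<T\le1/(2\Lambda\beta)$, then $[f^\mu]_3+[g^\mu]_3\le C_\Lambda\sqrt\beta$. Likewise, if $\phi\in C^2$ and $\Lambda^{-1}\le\nabla^2\phi\le\Lambda$, then $[\phi]_3\le C_\Lambda\sqrt\beta$.
\end{itemize}
\end{theorem}

The hypotheses involve only operator norms, while the conclusion is in Hilbert--Schmidt norm. This gain is what removes the dimension from the stability estimates.

\begin{theorem}[Stability of Hessians]\label{thm:stab}
Assume \textbf{H1}, \textbf{H2} and $0<T\le1/\beta$.
\begin{itemize}
\item[(a)] For every probability measure $\nu$ with $\Ent(\nu|\mu)<\infty$,
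\[
\|\nabla^2f^\nu-\nabla^2f^\mu\|_{L^1(\rho)}\le C_\kappa\bigl(\sqrt{\Ent(\nu|\mu)}+\Ent(\nu|\mu)\bigr).
\]
\item[(b)] If $\nu$ also satisfies the bounds in \textbf{H1} and \textbf{H2}, then
\[
\|\nabla^2f^\nu-\nabla^2f^\mu\|_{L^2(\rho)}\le C_\kappa\min\Bigl\{\sqrt{\Ent(\nu|\mu)},\ d^{1/6}\bigl(\sqrt\beta\,\W_2(\mu,\nu)\bigr)^{2/3}\Bigr\}.
\]
\end{itemize}
\end{theorem}

As in \eqref{eq:GT}, part (a) asks no regularity of $\nu$. In the Appendix we show that the exponents $1/2$, $2/3$ and $1/6$ in (b) are optimal among bounds uniform in $T$. So there is no $T$-uniform estimate that is Lipschitz in $\W_2$.

\begin{remark}
Theorem \ref{thm:third}(b) shows that convexity of the marginals serves only to bound the Hessians of the potentials. For instance, let $\rho$ be the standard Gaussian and $\mu\propto e^{-B}\rho$, with $B\in C^2$ Lipschitz and $\nabla^2B$ bounded. This includes convolutions of $\rho$ with compactly supported measures. Gw\'o\'zd\'z \cite{Gwo26} proved two-sided bounds on $\nabla^2\phi$ that depend only on the Lipschitz constant of $B$, and $\phi\in C^2$ by \cite{Caf90}. Hence $[\phi]_3$ is bounded independently of $d$.
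\end{remark}

\begin{remark}
The upper bound in \textbf{H1} is not needed for \eqref{eq:GT}, and we do not treat the compactly supported case of \cite{GT25}. Our constant is quasi-polynomial in $\kappa$. We do not know whether it can be made polynomial.
\end{remark}

\subsection{Regularity and convergence of Hessians along Sinkhorn's algorithm}\label{sec:sink}
For a function $G$ set
\[
\cL G(x)=T\log\int e^{(\langle x,y\rangle-G(y))/T}\,\De y,\qquad P_G(x,\De y)=e^{(\langle x,y\rangle-G(y)-\cL G(x))/T}\,\De y .
\]
The potentials solve the Schr\"odinger system $f^\mu=\cL(g^\mu+TU_\mu)$, $g^\mu=\cL(f^\mu+TU_\rho)$. Sinkhorn's algorithm is the iteration
\[
f^{n}=\cL(g^{n-1}+TU_\mu),\qquad g^n=\cL(f^n+TU_\rho),\qquad n\ge1 .
\]
We allow any measurable $g^0$ for which $f^1$ is finite everywhere. Let $P^n=P_{g^n+TU_\mu}$ and $\mu^n=\rho P^{n-1}$. Then $\mu^n$ is the second marginal of the current plan, whose entropic potentials are $f^n$ and $g^n$.

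\begin{theorem}\label{thm:sink}
Assume \textbf{H1}, \textbf{H2} and $0<T\le1/\beta$. For every initialization and every $n\ge6/(\beta T)$ we have $[f^n]_3\le C_\kappa\sqrt\beta$ and
\[
\|\nabla^2f^n-\nabla^2f^\mu\|^2_{L^2(\rho)}\le C_\kappa\,\Ent(\mu^n|\mu)\le C_\kappa\Bigl(1+\frac{\alpha T}{4\kappa}\Bigr)^{-n}\Ent(\mu^2|\mu).
\]
Here $\Ent(\mu^2|\mu)$ is always finite. If $g^0=|\cdot|^2/2$, it is at most $C_\kappa(d+\beta|m_\rho-m_\mu|^2)$, where $m_\rho,m_\mu$ are the means of the marginals.
\end{theorem}

The first inequality says that the marginal error, which is the usual stopping criterion, controls the error on the Hessian with no loss in $T$ or $d$. The log-concave case of \cite[Theorem 1.2]{GT25} has a rate $1-O(T^2)$, prefactors that grow with $1/T$ and $d$, and a Talagrand inequality assumed along the iterates.

\subsection{Gibbs sampler point of view}
Resample $y$ given $x$ and $x$ given $y$ in turn, according to $\pi^\mu$. Along this Markov chain, let $A_j$ be the Hessian of $g^\mu+TU_\mu$ at the $y$-steps and the inverse Hessian of $f^\mu+TU_\rho$ at the $x$-steps. Up to errors of order $\beta T$ per step, two things hold:
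\begin{itemize}
\item both $A_j$ and $A_j^{-1}$ are submartingales;
\item the increments of any martingale $\E[h(Z_m)|Z_j]$ of the chain $(Z_j)$ have increasing variances.
\end{itemize}
By the first property, $A_j$ lies between the harmonic and the arithmetic mean of its future values. By the second, means over a long horizon barely move over a short one. The Kantorovich inequality then shows that the ratio of the two means shrinks each time the horizon is shortened. Once this ratio is close to one, $A_j$ is a martingale up to a quadratic error, and a single step has variance $O(\beta T)$. This is exactly the factor that the moment bound misses. Only inequalities between quadratic forms are used, so the dimension never enters. For Sinkhorn's iterates, the same chain runs backwards through the history of the algorithm.

\subsection{Literature review}

\noindent\textbf{Regularity.} Under \textbf{H1} and \textbf{H2}, two-sided bounds on $\nabla^2\phi$ follow from Caffarelli's contraction theorem \cite{Caf00}. Entropic proofs were given in \cite{FGP20,CP23}, and semiconvexity of the potentials was studied through Hamilton--Jacobi--Bellman equations in \cite{Con24}. The first property above is the pair of covariance inequalities used by Chewi and Pooladian \cite{CP23}. The second is a discrete counterpart of Kolesnikov's curvature bound for Hessian metrics \cite{Kol14} and of the reverse Poincar\'e inequality \cite{BGL14}.

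The closest third-order result we know is that of Klartag and Kolesnikov \cite{KK17}. It is dimension-free, concerns $T=0$, and assumes bounds on the third derivatives of the log-densities. Its proof extends Calabi's computation \cite{Cal58} for the Monge--Amp\`ere equation, whereas at $T>0$ the potentials solve a nonlocal system. For compactly supported marginals, Gvalani and Koch \cite{GK26} obtain interior $C^{1,1}$ bounds that are uniform in $T$ and depend on $d$. See \cite{CKX26} for global regularity and \cite{CC24} for third-order estimates in stochastic control. Our two-stage scheme, first decay of oscillation and then improvement of flatness, is borrowed from elliptic regularity; compare \cite{CS10}. For the matrix Kantorovich inequality see \cite{MO90}.

\medskip
\noindent\textbf{Quantitative stability.} Entropic plans are treated in \cite{CCGT24} and entropic maps in \cite{DNWP25}. Higher derivatives are treated at fixed $T$ in \cite{CCL24,GT25}. At $T=0$, qualitative stability of Hessians is due to \cite{DF13}, and $C^{1,\gamma}$ stability on convex domains is proved in \cite{CDK26}. Also at $T=0$, relative entropy is known to control Jacobians through the remainder in Talagrand's inequality \cite{Kol04}. Proposition \ref{prop:matched} plays that role for $T>0$. One step of its proof is the transport argument of \cite{CE02}, and amounts to the modified logarithmic Sobolev inequality of \cite{Gen08}.

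\medskip
\noindent\textbf{Sinkhorn's algorithm.} Exponential convergence with polynomial dependence on $T$ is proved in \cite{CDG23,CDV25,CCGT24,DM25} under various assumptions. We claim no novelty for the decay of $\Ent(\mu^n|\mu)$ at a rate of order $T$, and include a short proof for completeness. What Theorem \ref{thm:sink} adds is the smoothing effect and the lossless passage to Hessians.

\section{Preliminaries}

We use the following classical facts \cite{BL76,BGL14}. If $m=e^{-V}$ is a probability density with $\nabla^2V\ge c>0$, then
\[
\Var_m(h)\le\int\langle\nabla h,(\nabla^2V)^{-1}\nabla h\rangle\De m,\qquad
\frac c2\W_2^2(p,m)\le\Ent(p|m)\le\frac1{2c}\int\Bigl|\nabla\log\frac{\De p}{\De m}\Bigr|^2\De p .
\]
These are the Brascamp--Lieb, Talagrand and logarithmic Sobolev inequalities. For a random symmetric matrix $M$ we write $\Var(M)=\E[(M-\E M)^2]$. Then $\langle v,\Var(M)v\rangle$ is the sum of the variances of the coordinates of $Mv$.

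\begin{lemma}\label{lem:step}
Let $G\in C^2(\R^d)$ have bounded Hessian and $\nabla^2G\ge\ell>0$. Put $u=\cL G$ and $P=P_G$, and let $\Var_x$ be the variance under $P(x,\cdot)$. Then:
\begin{itemize}
\item[(i)] $(P\nabla^2G)^{-1}\le\nabla^2u\le P[(\nabla^2G)^{-1}]$;
\item[(ii)] $T\langle\nabla Ph,(\nabla^2u)^{-1}\nabla Ph\rangle(x)\le\Var_x(h)$ for every bounded measurable $h$;
\item[(iii)] $[u]_3^2\le4\,T^{-1}\ell^{-5}\sup_x\op{\Var_x(\nabla^2G)}$.
\end{itemize}
The upper bound in (i) does not require $\nabla^2G$ to be bounded.
\end{lemma}

\begin{proof}
Let $Y\sim P(x,\cdot)$ and $\bar Y=Y-\E Y$. Differentiating under the integral,
\[
\nabla^2u=T^{-1}\Cov(Y),\qquad\nabla^3u=T^{-2}\E\bar Y^{\otimes3},\qquad\nabla Ph=T^{-1}\Cov(Y,h(Y)).
\]
The upper bound in (i) is Brascamp--Lieb for linear functions. Integration by parts gives $\Cov(Y,\nabla G(Y))=T\,\mathrm{Id}$ and $\Cov(\nabla G(Y))=T\,P\nabla^2G$. The lower bound in (i) and claim (ii) then follow from the Cauchy--Schwarz inequality.

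For (iii), fix a unit vector $v$ and a symmetric matrix $M$ with $\HS{M}=1$. Put $q=\langle\bar Y,M\bar Y\rangle$ and $w=(\E\nabla^2G(Y))^{-1}v$, so that $|w|\le1/\ell$. Integration by parts gives $\Cov(q,\partial_wG(Y))=2T\langle Mw,\E\bar Y\rangle=0$. Hence
\[
\nabla^3u(x)[M,v]=T^{-2}\Cov(q,r(Y)),\qquad r(y)=\langle v,y\rangle-\partial_wG(y).
\]
We have $\nabla r=-(\nabla^2G-\E\nabla^2G(Y))w$. By Brascamp--Lieb,
\[
\Var(q)\le\frac{4T}{\ell}\,\E|M\bar Y|^2\le\frac{4T^2}{\ell^2},\qquad\Var_x(r)\le\frac{T}{\ell^{3}}\op{\Var_x(\nabla^2G)},
\]
and (iii) follows by Cauchy--Schwarz.
\end{proof}

The next lemma is the recursion of \cite{CP23}, run from an arbitrary initialization. We interlace the iterates as $v_{2n}=g^n$ and $v_{2n-1}=f^n$.

\begin{lemma}\label{lem:bounds}
Assume \textbf{H1}, \textbf{H2} and $\beta T\le1$, and put $\lambda=1/(4\kappa)$. Then $\nabla^2v_k$ is bounded for $k\ge2$, and $\lambda\le\nabla^2v_k\le\lambda^{-1}$ for $k\ge5/(\beta T)$. In particular $\lambda\le\nabla^2f^\mu,\nabla^2g^\mu\le\lambda^{-1}$.
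\end{lemma}

\begin{proof}
For $k\ge1$, the function $v_k$ is smooth and convex. Let $a_k\ge0$ and $b_k$ be the infimum and the supremum of the eigenvalues of its Hessian. By Lemma \ref{lem:step}(i),
\[
b_{k+1}\le\frac1{a_k+\alpha T},\qquad a_{k+2}\ge\Phi(a_k),\qquad\Phi(s)=\frac{s+\alpha T}{1+\beta T(s+\alpha T)} .
\]
The function $\Phi$ is increasing. For $0\le s\le\lambda$ we have $s\beta\le\alpha/4$ and $s+\alpha T\le5/4$, so
\[
\Phi(s)-s=\frac{\alpha T-s\beta T(s+\alpha T)}{1+\beta T(s+\alpha T)}\ge\frac{\alpha T}{4}.
\]
Therefore $a_k\ge\min\{\lambda,\lfloor(k-1)/2\rfloor\alpha T/4\}$. This gives $a_k\ge\lambda$ and $b_{k+1}\le\lambda^{-1}$ once $k\ge2/(\beta T)+2$. For the last claim take $g^0=g^\mu$.
\end{proof}

We also record how the marginals evolve. Let $Q^n=P_{f^n+TU_\rho}$ and $\rho^n=\mu Q^n$. Inspecting densities,
\begin{equation}\label{eq:disint}
\begin{gathered}
\rho(\De x)P^{n-1}(x,\De y)=\mu^n(\De y)Q^n(y,\De x),\qquad \De\mu^n/\De\mu=e^{(g^n-g^{n-1})/T},\\
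\rho^n(\De x)P^n(x,\De y)=\mu(\De y)Q^n(y,\De x).
\end{gathered}
\end{equation}
Thus $Q^n$ maps the pair $(\mu^n,\mu)$ to $(\rho,\rho^n)$, and $P^n$ maps $(\rho,\rho^n)$ to $(\mu^{n+1},\mu)$. By data processing,
\begin{equation}\label{eq:mono}
\Ent(\mu^{n+1}|\mu)\le\Ent(\rho|\rho^n)\le\Ent(\mu^n|\mu),\qquad\|\mu^{n+1}-\mu\|_{\mathrm{TV}}\le\|\mu^n-\mu\|_{\mathrm{TV}}.
\end{equation}

\subsection{A regularity estimate for matrix submartingales}

The following proposition is the core of the paper. Let $(Z_j)_{0\le j\le N}$ be a Markov chain, with kernel $P_j$ from time $j$ to time $j+1$. We write $\E_i$ and $\Var_i$ for expectation and variance given $Z_i$. Inequalities are meant for every value of $Z_i$.

\begin{proposition}\label{prop:core}
Let $K\ge1$ and $\eta\ge0$. For $1\le j\le N$, let $A_j=A_j(Z_j)$ be symmetric matrices with $1\le A_j\le K$. Assume that
\begin{itemize}
\item[(M1)] $A_j\le e^\eta\,\E_jA_{j+1}$ and $A_j^{-1}\le e^\eta\,\E_jA_{j+1}^{-1}$ for $1\le j<N$;
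\item[(M2)] $\Var_j\bigl(\E_{j+1}h(Z_{j+2})\bigr)\le e^\eta\,\E_j\Var_{j+1}\bigl(h(Z_{j+2})\bigr)$ for all bounded measurable $h$ and $0\le j\le N-2$.
\end{itemize}
Then $\op{\Var_0(A_1)}\le C_K\,(\eta+1/N)$.
\end{proposition}

\begin{proof}
For $1\le n\le N$, let $\omega(n)$ be the supremum of $\op{\Var_iA_n}$ over $i\le n$ and over all values of $Z_i$. Let $\varkappa(n)$ be the least constant such that
\[
\E_iA_n\le\varkappa(n)\,(\E_iA_n^{-1})^{-1}
\]
for all $i\le n$ and all values of $Z_i$. Clearly $\omega(n)\le K^2$ and $1\le\varkappa(n)\le K$.

\smallskip
\emph{Step 1: four basic inequalities.} Let $0\le i\le n<m\le N$ with $n\ge1$. Iterating (M1),
\begin{equation}\label{eq:sandwich}
e^{-m\eta}(\E_nA_m^{-1})^{-1}\le A_n\le e^{m\eta}\,\E_nA_m .
\end{equation}
For bounded $h$, let $M_j=\E_jh(Z_m)$ and $d_j=\E_i(M_{j+1}-M_j)^2$ for $i\le j<m$. By (M2), $d_j\le e^\eta d_{j+1}$. Hence the average of $d_i,\dots,d_{n-1}$ is at most $e^{m\eta}$ times the average of $d_i,\dots,d_{m-1}$. We apply this to the coordinates of $A_mv$ and use $(n-i)/(m-i)\le n/m$ to obtain
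\begin{equation}\label{eq:var}
\Var_i(\E_nA_m)\le e^{m\eta}\,\frac nm\,\Var_i(A_m).
\end{equation}

Now let $i\le n\le N$, and write $\overline A=\E_iA_n$ and $\underline A=(\E_iA_n^{-1})^{-1}$, so that $\underline A\le\overline A$. The matrix
\[
D=\E_i\bigl[(A_n-\overline A)A_n^{-1}(A_n-\overline A)\bigr]=\overline A\,\underline A^{-1}\overline A-\overline A
\]
satisfies $K^{-1}\Var_iA_n\le D\le\Var_iA_n$. Moreover $D\le(\varkappa(n)-1)\overline A$. Finally $D\ge\overline A-\underline A$, since the difference equals $(\overline A-\underline A)\underline A^{-1}(\overline A-\underline A)$. Therefore
\begin{equation}\label{eq:gap}
\omega(n)\le K^2(\varkappa(n)-1),\qquad0\le\overline A-\underline A\le\omega(n).
\end{equation}

\smallskip
\emph{Step 2: the ratio of the two means contracts.} Let $0<\delta\le1/10$. We claim that
\begin{equation}\label{eq:contract}
m\eta\le\delta\ \text{ and }\ \frac nm\le\frac{\delta^2}{K^2}\quad\Longrightarrow\quad\varkappa(n)-1\le\frac{\varkappa(m)-1}{2}+6\delta .
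\end{equation}
Put $B=e^\delta\,\E_nA_m$ and $k=e^{2\delta}\varkappa(m)$. By \eqref{eq:sandwich}, $B/k\le A_n\le B$. Since $kt+1/t\le1+k$ on $[1/k,1]$, functional calculus for $B^{-1/2}A_nB^{-1/2}$ yields the Kantorovich inequality
\begin{equation}\label{eq:kant}
kA_n+BA_n^{-1}B\le(1+k)B .
\end{equation}
Fix $i\le n$ and let $\overline B=\E_iB\ge1$. By \eqref{eq:var}, $\Var_iB\le e^{3\delta}\delta^2\le2\delta^2\,\overline B$. Since $A_n^{-1}\le1$, Young's inequality gives
\[
BA_n^{-1}B\ge(1-\delta)\,\overline BA_n^{-1}\overline B-\delta^{-1}(B-\overline B)^2 .
\]
Taking $\E_i$ in \eqref{eq:kant} and setting $c=1+k+2\delta$, we find
\[
(1-\delta)\,\overline B\,\underline A^{-1}\overline B\le c\,\overline B-k\overline A\le\frac{c^2}{4k}\,\overline B\,\overline A^{-1}\overline B .
\]
The last inequality is $(c\overline B-2k\overline A)\overline A^{-1}(c\overline B-2k\overline A)\ge0$. Cancelling $\overline B$ on both sides,
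\[
\varkappa(n)\le\frac{c^2}{4k(1-\delta)}\le\frac{(1+\delta)^2}{1-\delta}\,\frac{(1+k)^2}{4k}\le(1+4\delta)\Bigl(1+\frac{k-1}{4}\Bigr).
\]
As $k-1\le e^{2\delta}(\varkappa(m)-1)+3\delta$, this proves \eqref{eq:contract}.

We now fix the parameters
\[
\epsilon=\frac1{25},\quad\delta=\frac{\epsilon^2}{13K^2},\quad q=\Bigl\lceil\frac{K^2}{\delta^2}\Bigr\rceil,\quad p=\Bigl\lceil\log_2\frac K\delta\Bigr\rceil,\quad R=\frac{q^p}{\delta}\le C_K ,
\]
and put $N_*=\min\{N,1/\eta\}$. If $n\le N_*/R$, we may apply \eqref{eq:contract} along $q^pn,q^{p-1}n,\dots,n$. This gives $\varkappa(n)-1\le2^{-p}K+12\delta\le13\delta$. By \eqref{eq:gap},
\begin{equation}\label{eq:flat}
\omega(n)\le\epsilon^2\qquad\text{for all }n\le N_*/R .
\end{equation}

\smallskip
\emph{Step 3: improvement of flatness.} If $N_*<R$, then $\omega(1)\le K^2R/N_*$ and we are done. Otherwise let $J$ be the largest integer with $2^J\le N_*/R$. Put $s_j=\sqrt{\omega(2^j)}$, so that $s_j\le\epsilon$ for $j\le J$ by \eqref{eq:flat}.

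Let $j<J$ and $n=2^j$, and note that $2n\eta\le\delta$. By \eqref{eq:sandwich} and the second part of \eqref{eq:gap}, applied at the pair of times $(n,2n)$,
\[
\op{A_n-\E_nA_{2n}}\le s_{j+1}^2+4Kn\eta .
\]
The triangle inequality for standard deviations and \eqref{eq:var} give
\[
s_j\le e^{n\eta}2^{-1/2}s_{j+1}+s_{j+1}^2+4Kn\eta\le(2^{-1/2}+s_{j+1})s_{j+1}+\epsilon\,2^{j-J},
\]
where we used $6K2^J\eta\le6K\delta\le\epsilon$.

We use this recursion twice. First, $2^{-1/2}+\epsilon\le3/4$, so $s_{J-l}\le3\epsilon(3/4)^l$ and $\sum_{j\le J}s_j\le1/2$. Second, the numbers $t_j=2^{(J-j)/2}s_j$ satisfy
\[
t_j\le(1+\sqrt2\,s_{j+1})\,t_{j+1}+\epsilon\,2^{(j-J)/2}.
\]
Hence $t_0\le e^{1/\sqrt2}\,\epsilon\sum_{l\ge0}2^{-l/2}\le1$. This says that $\omega(1)\le2^{-J}\le2R/N_*\le2R(\eta+1/N)$.
\end{proof}

\subsection{Entropic stability at matched means}

Assume \textbf{H1}, \textbf{H2}, $\beta T\le1$ and $\Ent(\nu|\mu)<\infty$. By Talagrand's inequality $\nu$ has a finite second moment. The potential $f^\nu$ is a log-Laplace transform which is finite almost everywhere, so it is finite, convex and smooth on $\R^d$. Its gradient is a conditional mean and thus belongs to $L^2(\rho)$.

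Write $P^\nu_x$ and $Q^\nu_y$ for the conditional laws of $\pi^\nu$ given $x$ and given $y$, and similarly for $\mu$. The laws $P_x^\nu$ and $P_x^\mu$ live at scale $\sqrt T$, so a small shift of the mean already costs an entropy of order $1/T$. We remove this cost by comparing $P^\nu_x$ with $P^\mu_{x'}$, where $x'$ is defined by
\[
\nabla f^\mu(x')=\nabla f^\nu(x).
\]
By Lemma \ref{lem:bounds}, this determines $x'$ uniquely.

\begin{proposition}\label{prop:matched}
With $\lambda=1/(4\kappa)$,
\[
\int\Ent(P^\nu_x|P^\mu_{x'})\,\rho(\De x)+\frac{\lambda\alpha}{4}\int|x-x'|^2\,\rho(\De x)\le\Ent(\nu|\mu).
\]
\end{proposition}

\begin{proof}
Put $\Psi_x(z)=\langle\nabla f^\nu(x),z-x\rangle-f^\mu(z)+f^\mu(x)$. This function of $z$ is $\lambda$-strongly concave and is maximal at $x'$. Moreover $0\le\Psi_x(x')\le|\nabla f^\nu(x)-\nabla f^\mu(x)|^2/(2\lambda)$, which is $\rho$-integrable. The logarithm of $\De P^\mu_{x'}/\De P^\mu_x$ is affine in $y$, and $P^\nu_x$ has mean $\nabla f^\nu(x)$. Therefore
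\[
\Ent(P^\nu_x|P^\mu_x)=\Ent(P^\nu_x|P^\mu_{x'})+T^{-1}\Psi_x(x').
\]
Disintegrating $\Ent(\pi^\nu|\pi^\mu)$ in both orders, we get
\begin{equation}\label{eq:chain}
\int\bigl[\Ent(P^\nu_x|P^\mu_{x'})+T^{-1}\Psi_x(x')\bigr]\De\rho=\Ent(\nu|\mu)+\int\Ent(Q^\nu_y|Q^\mu_y)\,\De\nu .
\end{equation}

We bound the last term by displacement convexity of the entropy \cite{CE02}, \cite[Section 10.4]{AGS08}. Let $p=e^{-V}$ and $q=e^{-W}$ be log-concave probability densities, with $V\in C^1$ and $\nabla V\in L^2(p)$. If $S$ is the Brenier map from $p$ to $q$, then $\int q\log q\ge\int p\log p-\int\langle\nabla V,S-\mathrm{id}\rangle\De p$. Equivalently,
\[
\Ent(p|q)\le\int\bigl[\langle\nabla V(x),S(x)-x\rangle-W(S(x))+W(x)\bigr]p(\De x).
\]
Take $p=Q^\nu_y$ and $q=Q^\mu_y$. Up to constants, $TV=f^\nu+TU_\rho-\langle\cdot,y\rangle$ and $TW=f^\mu+TU_\rho-\langle\cdot,y\rangle$. The condition on $\nabla V$ holds for $\nu$-almost every $y$, because $\int Q^\nu_y\,\De\nu=\rho$. With $z=S(x)$, \textbf{H2} shows that $T$ times the integrand is at most
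\begin{align*}
\Psi_x(z)-\frac{\alpha T}{2}|z-x|^2&\le\Psi_x(x')-\frac\lambda2|z-x'|^2-\frac{\alpha T}{2}|z-x|^2\\
&\le\Psi_x(x')-\frac{\lambda\alpha T}{2(\lambda+\alpha T)}|x-x'|^2 .
\end{align*}
The last expression depends on $x$ alone, and $\lambda+\alpha T\le2$. We integrate it against $Q^\nu_y(\De x)\nu(\De y)$ and insert the result in \eqref{eq:chain}. The terms $\Psi_x(x')$ cancel and the claim follows.
\end{proof}

\section{Proofs of the main results}

The entropic potentials and Sinkhorn's iterates are both covered by the next statement.

\begin{proposition}\label{prop:third}
Let $G_1,\dots,G_N\in C^2(\R^d)$ satisfy $\Lambda^{-1}\le\nabla^2G_j\le\Lambda$, and put $u_j=\cL G_{j+1}$ for $0\le j<N$. If $\op{\nabla^2G_j-\nabla^2u_j}\le\beta T$ for $1\le j<N$, then
\[
[u_0]_3\le C_\Lambda\Bigl(\beta+\frac1{NT}\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:step}(i), $\Lambda^{-1}\le\nabla^2u_j\le\Lambda$. With $\eta=\Lambda\beta T$ we thus have
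\begin{equation}\label{eq:close}
e^{-\eta}\nabla^2u_j\le\nabla^2G_j\le e^\eta\nabla^2u_j\qquad(1\le j<N).
\end{equation}
Consider the chain with kernels $P_j=P_{G_{j+1}}$. Set $A_j=\Lambda\nabla^2G_j$ for odd $j$ and $A_j=\Lambda(\nabla^2G_j)^{-1}$ for even $j$, so that $1\le A_j\le\Lambda^2$. By \eqref{eq:close} and Lemma \ref{lem:step}(i),
\[
\nabla^2G_j\le e^\eta P_j[(\nabla^2G_{j+1})^{-1}],\qquad(\nabla^2G_j)^{-1}\le e^\eta P_j[\nabla^2G_{j+1}],
\]
which is (M1). Next, let $h$ be bounded and put $\tilde h=P_{j+1}h$. By Brascamp--Lieb, \eqref{eq:close} and Lemma \ref{lem:step}(ii),
\begin{align*}
\Var_j(\tilde h)&\le T\,P_j\langle\nabla\tilde h,(\nabla^2G_{j+1})^{-1}\nabla\tilde h\rangle\\
&\le e^\eta\,T\,P_j\langle\nabla\tilde h,(\nabla^2u_{j+1})^{-1}\nabla\tilde h\rangle\le e^\eta P_j\Var_{j+1}(h),
\end{align*}
which is (M2). Proposition \ref{prop:core} gives $\op{\Var_0(\nabla^2G_1)}\le C_\Lambda(\beta T+1/N)$ at every starting point. We conclude with Lemma \ref{lem:step}(iii).
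\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
\emph{Positive $T$.} Take $G_j=g^\mu+TU_\mu$ for odd $j$ and $G_j=f^\mu+TU_\rho$ for even $j$. Then $u_0=f^\mu$. In case (a) the Hessians of the $G_j$ lie between $(5\kappa)^{-1}$ and $5\kappa$, by Lemma \ref{lem:bounds}. In case (b) they lie between $(2\Lambda)^{-1}$ and $2\Lambda$. Proposition \ref{prop:third} with $N\to\infty$ bounds $[f^\mu]_3$. The same argument applies to $g^\mu$.

\smallskip
\emph{The limit $T\downarrow0$.} Suppose that $u^T=\cL G^T$, that $\op{\nabla^2u^T}$ and $[u^T]_3$ are bounded uniformly for small $T$, and that $\rho P_{G^T}\to\mu$ weakly. We claim that $\nabla^2u^T\to\nabla^2\phi$ locally uniformly. Indeed,
\[
\int|y-\nabla u^T(x)|^2P_{G^T}(x,\De y)=T\Delta u^T(x)\longrightarrow0
\]
uniformly in $x$, so $(\nabla u^T)_\#\rho\to\mu$. Tightness and the uniform Lipschitz bound keep $\nabla u^T(0)$ bounded along any sequence $T\downarrow0$. By Arzel\`a--Ascoli, $u^T-u^T(0)$ has subsequences converging in $C^2_{\mathrm{loc}}$. Every limit is convex and its gradient pushes $\rho$ to $\mu$, so this gradient is $\nabla\phi$ by \cite{McC95}. This proves the claim, and taking $u^T=f^\mu$ completes (a).

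\smallskip
\emph{The bound on $\phi$ in (b).} Run Sinkhorn's algorithm from the Legendre transform $g^0=\phi^*$. If $\beta T<s\le1$ and $s\le\nabla^2v_k\le1/s$, then the same bounds with $s-\beta T$ in place of $s$ hold after adding $TU_\rho$ or $TU_\mu$ to $v_k$. By Lemma \ref{lem:step}(i) they then hold for $v_{k+1}$. Let $n=\lfloor1/(4\Lambda\beta T)\rfloor$. All Hessians met in the computation of $f^n$ lie between $(2\Lambda)^{-1}$ and $2\Lambda$. For small $T$, Proposition \ref{prop:third} with $N=2n-1$ gives $[f^n]_3\le C_\Lambda\sqrt\beta$. By the claim above and \eqref{eq:mono}, it remains to show that $\mu^1\to\mu$ in total variation.

We identify $\rho$ and $\mu$ with their densities. These are continuous, and bounded by $(\beta/2\pi)^{d/2}$ because of \textbf{H1}. Let $D(x,y)=\phi(x)+\phi^*(y)-\langle x,y\rangle$ and $Z_T(x)=\int e^{-D(x,y)/T}\mu(y)\De y$. Then
\[
\mu^1(y)=\mu(y)\int e^{-D(x,y)/T}\,\frac{\rho(x)}{Z_T(x)}\,\De x .
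\]
Fix $x_0$, and put $y_0=\nabla\phi(x_0)$ and $A=\nabla^2\phi(x_0)$. We have $D(x,y)\ge|y-\nabla\phi(x)|^2/(2\Lambda)$. So if $x_T\to x_0$, the substitution $y=\nabla\phi(x_T)+\sqrt T z$ and dominated convergence give $(2\pi T)^{-d/2}Z_T(x_T)\to\mu(y_0)\sqrt{\det A}$. Substituting $x=x_0+\sqrt Tz$ and using Fatou's lemma,
\[
\liminf_{T\downarrow0}\mu^1(y_0)\ge\frac{\rho(x_0)}{\det A}=\mu(y_0),
\]
where the equality is the Monge--Amp\`ere equation. Since $\nabla\phi$ is onto, $\int(\mu-\mu^1)_+\to0$, as required.
\end{proof}

\subsection{Quantitative stability of Hessians}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\lambda=1/(4\kappa)$ and $h(x)=\Ent(P^\nu_x|P^\mu_{x'})$. Let $(Y,Z)$ be an optimal coupling of $P^\nu_x$ and $P^\mu_{x'}$. These laws have the same mean, and we denote the centered variables by $\bar Y,\bar Z$. The second law is $(\lambda/T)$-strongly log-concave. With $\Delta=Y-Z$ we therefore have
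\[
\E|\Delta|^2\le\frac{2T}{\lambda}h(x),\qquad\Cov(Z)\le\frac T\lambda .
\]
Moreover,
\begin{align*}
T\bigl(\nabla^2f^\nu(x)-\nabla^2f^\mu(x')\bigr)&=\E[\bar Y\otimes\Delta+\Delta\otimes\bar Z]\\
&=\E[\bar Z\otimes\Delta+\Delta\otimes\bar Z+\Delta\otimes\Delta].
\end{align*}
Testing against a matrix shows that $\HS{\E[\bar Z\otimes\Delta]}^2\le\op{\Cov Z}\,\E|\Delta|^2$, and likewise for $\bar Y$. The second expression therefore gives
\[
\HS{\nabla^2f^\nu(x)-\nabla^2f^\mu(x)}\le\frac2\lambda\bigl(\sqrt{2h(x)}+h(x)\bigr)+[f^\mu]_3\,|x-x'| .
\]
By Theorem \ref{thm:third}, $[f^\mu]_3\le C_\kappa\sqrt\alpha$. Integrating and applying Proposition \ref{prop:matched} proves (a).

If $\nabla^2f^\nu\le\lambda^{-1}$, we may use the first expression instead, and the term linear in $h(x)$ disappears. Hence
\begin{equation}\label{eq:L2}
\nabla^2f^\nu\le4\kappa\quad\Longrightarrow\quad\|\nabla^2f^\nu-\nabla^2f^\mu\|_{L^2(\rho)}^2\le C_\kappa\,\Ent(\nu|\mu).
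\end{equation}
With Lemma \ref{lem:bounds}, this is the first bound in (b).

For the second bound, put $w=\sqrt\beta\,\W_2(\mu,\nu)$. We may assume $w^2\le d$, since the squared norm in \eqref{eq:L2} is at most $16\kappa^2d$. It then suffices to show that
\[
\mathscr J=\Ent(\nu|\mu)+\Ent(\mu|\nu)\le C_\kappa\,(d^{1/3}w^{4/3}+w^2).
\]
Let $\xi=U_\mu-U_\nu$, so that $\op{\nabla^2\xi}\le\beta$. For $s\in[0,1]$ the probability measure $\mu_s\propto e^{s\xi}\mu$ satisfies the bounds in \textbf{H1} and \textbf{H2}. Differentiating in $s$ gives
\[
\mathscr J=\int\xi\,\De(\nu-\mu)=\int_0^1\Var_{\mu_r}(\xi)\,\De r,\qquad\Ent(\mu_s|\mu)=\int_0^sr\Var_{\mu_r}(\xi)\,\De r\le\mathscr J.
\]
Choose $s$ with $\Var_{\mu_s}(\xi)\le\mathscr J$. Let $I_s=\int|\nabla\xi|^2\De\mu_s$ and let $L_s$ be the Langevin generator of $\mu_s$. Integration by parts and the integrated Bochner formula yield
\[
I_s^2\le\mathscr J\int(L_s\xi)^2\De\mu_s\le\mathscr J(\beta^2d+\beta I_s),\qquad\text{so}\qquad I_s\le\beta\sqrt{d\mathscr J}+\beta\mathscr J .
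\]
As $\nabla\xi$ is $\beta$-Lipschitz, Talagrand's inequality gives $\sqrt{I_0}\le\sqrt{I_s}+\beta\sqrt{2\mathscr J/\alpha}$. Finally, a Taylor expansion of $\xi$ along an optimal coupling of $\mu$ and $\nu$ gives
\[
\mathscr J\le\sqrt{I_0}\,\W_2(\mu,\nu)+\frac{w^2}{2}\le w\,(d\mathscr J)^{1/4}+(1+\sqrt{2\kappa})\,w\sqrt{\mathscr J}+\frac{w^2}{2}.
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Sinkhorn's algorithm}

\begin{proof}[Proof of Theorem \ref{thm:sink}]
Let $n\ge6/(\beta T)$ and $N=\lfloor6/(\beta T)\rfloor$. For $1\le j\le N$ put $G_j=v_{2n-1-j}+TU$, where $U=U_\mu$ for odd $j$ and $U=U_\rho$ for even $j$. Then $\cL G_{j+1}=v_{2n-1-j}$, and in particular $\cL G_1=f^n$. Since $2n-1-N\ge5/(\beta T)$, Lemma \ref{lem:bounds} lets us apply Proposition \ref{prop:third} with $\Lambda=5\kappa$. This gives $[f^n]_3\le C_\kappa\sqrt\beta$.

By Lemma \ref{lem:bounds}, the functions $g^1,f^2,g^2$ have bounded Hessians. Hence $\mu^2$ has a finite second moment and $\log(\De\mu^2/\De\mu)$ grows at most quadratically. So $\Ent(\mu^2|\mu)<\infty$, and the same holds for later iterates by \eqref{eq:mono}. By \eqref{eq:disint} we have $f^n=f^{\mu^n}$, so the first inequality of the theorem is \eqref{eq:L2}.

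For the decay, compare the two plans $\rho(\De x)P^n(x,\De y)$ and $\rho^n(\De x)P^n(x,\De y)$. By \eqref{eq:disint} and the chain rule,
\[
\Ent(\rho|\rho^n)=\Ent(\mu^{n+1}|\mu)+\int\Ent\bigl(Q^{n+1}(y,\cdot)\,\big|\,Q^n(y,\cdot)\bigr)\,\mu^{n+1}(\De y).
\]
The two conditional laws have means $\nabla g^{n+1}(y)$ and $\nabla g^n(y)$. The second is $(\lambda/T)$-strongly log-concave, with $\lambda=1/(4\kappa)$. By Talagrand's inequality, the integrand is at least
\[
\frac{\lambda}{2T}|\nabla g^{n+1}-\nabla g^n|^2=\frac{\lambda T}{2}\Bigl|\nabla\log\frac{\De\mu^{n+1}}{\De\mu}\Bigr|^2 .
\]
The logarithmic Sobolev inequality for $\mu$ and \eqref{eq:mono} now give
\[
(1+\lambda\alpha T)\,\Ent(\mu^{n+1}|\mu)\le\Ent(\mu^n|\mu)
\]
for $n\ge n_0=\lceil6/(\beta T)\rceil$. Since $(1+\lambda\alpha T)^{n_0}\le6$ and $\Ent(\mu^{n_0}|\mu)\le\Ent(\mu^2|\mu)$, the second inequality follows.

Finally let $g^0=|\cdot|^2/2$ and $\tilde\mu=\mu*\mathcal N(0,T\,\mathrm{Id})$. Then $\tilde\mu P^0=\mu$, so $\Ent(\mu^2|\mu)\le\Ent(\mu^1|\mu)\le\Ent(\rho|\tilde\mu)$. Up to a constant, $U_{\tilde\mu}=(|\cdot|^2/2-f^1)/T$, so $\alpha/2\le\nabla^2U_{\tilde\mu}\le\beta$ by Lemma \ref{lem:step}(i). Integration by parts bounds both $\|\nabla U_\rho\|^2_{L^2(\rho)}$ and $\|\nabla U_{\tilde\mu}\|^2_{L^2(\tilde\mu)}$ by $\beta d$. The logarithmic Sobolev inequality for $\tilde\mu$ then gives
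\[
\Ent(\rho|\tilde\mu)\le\alpha^{-1}\bigl(2\sqrt{\beta d}+\beta\,\W_2(\rho,\tilde\mu)\bigr)^2 .
\]
The independent coupling shows that $\W_2^2(\rho,\tilde\mu)\le|m_\rho-m_\mu|^2+3d/\alpha$, which ends the proof.
\end{proof}

\appendix
\section{Explicit computations for the sharpness of Theorem \ref{thm:stab}}

Let $\gamma$ be the standard Gaussian density on $\R$. For large $m$ consider the probability density
\[
\nu_m(x)=\Bigl(1+\frac{\sin mx}{4m^2}\Bigr)\gamma(x).
\]
It satisfies $1/2\le U_{\nu_m}''\le3/2$ and $\Ent(\nu_m|\gamma)\le\chi^2(\nu_m|\gamma)\le m^{-4}$. Let $F$ be the difference between the distribution functions of $\nu_m$ and $\gamma$. Integrating by parts on each half-line gives $|F|\le\gamma/(2m^3)$. The Benamou--Brenier formula along the segment from $\gamma$ to $\nu_m$ then yields
\[
\W_2^2(\gamma,\nu_m)\le\frac43\int\frac{F^2}{\gamma}\le m^{-6}.
\]
Let $\phi_m'$ be the monotone map from $\gamma$ to $\nu_m$. On $[-1,1]$ the bound on $F$ gives $\phi_m'(x)=x+O(m^{-3})$, and therefore
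\[
\phi_m''(x)=\frac{\gamma(x)}{\nu_m(\phi_m'(x))}=1-\frac{\sin mx}{4m^2}+O(m^{-3}).
\]
Now take $\rho=\mu=\gamma^{\otimes d}$ and $\nu=\nu_m^{\otimes d}$. By Theorem \ref{thm:third}(a) and Fatou's lemma, there is a numerical $c>0$ such that
\begin{gather*}
\liminf_{T\downarrow0}\|\nabla^2f^\nu-\nabla^2f^\mu\|_{L^2(\rho)}\ge c\,\sqrt d\,m^{-2},\\
\Ent(\nu|\mu)\le d\,m^{-4},\qquad\W_2(\mu,\nu)\le\sqrt d\,m^{-3}.
\end{gather*}
Letting $m\to\infty$ with $d=1$ shows that the exponents $1/2$ and $2/3$ cannot be increased in a bound uniform in $T$. For $d=1$ the same lower bound holds in $L^1(\rho)$. Letting $d\to\infty$ with $m$ fixed shows that, with the exponent $2/3$, the factor $d^{1/6}$ cannot be reduced.

\begin{thebibliography}{DNWP25}

\bibitem[AGS08]{AGS08} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2nd edition, 2008.

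\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[BL76]{BL76} H. J. Brascamp, E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.

\bibitem[Caf90]{Caf90} L. Caffarelli. Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation. \emph{Ann. of Math.} 131, 1990.

\bibitem[Caf00]{Caf00} L. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 2000.

\bibitem[Cal58]{Cal58} E. Calabi. Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens. \emph{Michigan Math. J.} 5, 1958.

\bibitem[CC24]{CC24} L.-P. Chaintron, G. Conforti. Regularity and stability for the Gibbs conditioning principle on path space via McKean--Vlasov control. arXiv:2410.23016.

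\bibitem[CCGT24]{CCGT24} A. Chiarini, G. Conforti, G. Greco, L. Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235.

\bibitem[CCL24]{CCL24} G. Carlier, L. Chizat, M. Laborde. Displacement smoothness of entropic optimal transport. \emph{ESAIM Control Optim. Calc. Var.} 30, 2024.

\bibitem[CDG23]{CDG23} G. Conforti, A. Durmus, G. Greco. Quantitative contraction rates for Sinkhorn algorithm: beyond bounded costs and compact marginals. arXiv:2304.04451.

\bibitem[CDK26]{CDK26} F.-U. Caja-Lopez, M. G. Delgadino, J. Kitagawa. Stability of optimal transport maps and second variation of the 2-Monge--Kantorovich distance. arXiv:2605.24232.

\bibitem[CDV25]{CDV25} L. Chizat, A. Delalande, T. Va\v{s}kevi\v{c}ius. Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings. \emph{Math. Program.}, 2025.

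\bibitem[CE02]{CE02} D. Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} 161, 2002.

\bibitem[CKX26]{CKX26} X. Cheng, L. Koch, H. Xiao. Global regularity and sparsity for regularised optimal transport. arXiv:2610.01928.

\bibitem[Con24]{Con24} G. Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic Sobolev inequality for Schr\"odinger bridges. \emph{Probab. Theory Related Fields} 189, 2024.

\bibitem[CP23]{CP23} S. Chewi, A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.} 361, 2023.

\bibitem[CS10]{CS10} L. Caffarelli, L. Silvestre. On the Evans--Krylov theorem. \emph{Proc. Amer. Math. Soc.} 138, 2010.

\bibitem[DF13]{DF13} G. De Philippis, A. Figalli. Second order stability for the Monge--Amp\`ere equation and strong Sobolev convergence of optimal transport maps. \emph{Anal. PDE} 6, 2013.

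\bibitem[DM25]{DM25} P. Del Moral. Stability of Schr\"odinger bridges and Sinkhorn semigroups for log-concave models. arXiv:2503.15963.

\bibitem[DNWP25]{DNWP25} V. Divol, J. Niles-Weed, A.-A. Pooladian. Tight stability bounds for entropic Brenier maps. \emph{Int. Math. Res. Not.}, 2025.

\bibitem[FGP20]{FGP20} M. Fathi, N. Gozlan, M. Prod'homme. A proof of the Caffarelli contraction theorem via entropic regularization. \emph{Calc. Var. Partial Differential Equations} 59, 2020.

\bibitem[Gen08]{Gen08} I. Gentil. From the Pr\'ekopa--Leindler inequality to modified logarithmic Sobolev inequality. \emph{Ann. Fac. Sci. Toulouse Math.} 17, 2008.

\bibitem[GK26]{GK26} R. S. Gvalani, L. Koch. Sparsity and uniform regularity for regularised optimal transport. arXiv:2601.05130.

\bibitem[GT25]{GT25} G. Greco, L. Tamanini. Hessian stability and convergence rates for entropic and Sinkhorn potentials via semiconcavity. arXiv:2504.11133.

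\bibitem[Gw\'o26]{Gwo26} M. Gw\'o\'zd\'z. Caffarelli estimates under Lipschitz perturbations. arXiv:2609.04052.

\bibitem[KK17]{KK17} B. Klartag, A. V. Kolesnikov. Remarks on curvature in the transportation problem. \emph{Anal. Math.} 43, 2017. arXiv:1604.04165.

\bibitem[Kol04]{Kol04} A. V. Kolesnikov. Convexity inequalities and optimal transport of infinite-dimensional measures. \emph{J. Math. Pures Appl.} 83, 2004.

\bibitem[Kol14]{Kol14} A. V. Kolesnikov. Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures. \emph{Discrete Contin. Dyn. Syst.} 34, 2014.

\bibitem[McC95]{McC95} R. J. McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80, 1995.

\bibitem[MO90]{MO90} A. W. Marshall, I. Olkin. Matrix versions of the Cauchy and Kantorovich inequalities. \emph{Aequationes Math.} 40, 1990.

\bibitem[Nut21]{Nut21} M. Nutz. \emph{Introduction to entropic optimal transport}. Lecture notes, Columbia University, 2021.

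\end{thebibliography}

\end{document}
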